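\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}

\title{Overarcs, strong quasipositivity and the Bennequin defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a link is strongly quasipositive if it has a diagram whose negative crossings, however many, all lie on one overarc. This settles a question left open by Ito and by Ito and Stoimenow. The proof is an elementary algorithm. It also gives a formula for the maximal Euler characteristic of these links, and a sharp bound on the defect of the Bennequin inequality for arbitrary diagrams. In addition, we show that strong quasipositivity passes from the negative and the smoothed link of a skein triple to the positive one.
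\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Hamer, Ito and Kawamuro \cite[Theorem 3.1]{HIK} proved that a closed braid diagram with one negative crossing represents a strongly quasipositive link. Feller, Lewark and Lobb \cite[Theorem A]{FLL} proved the same for every diagram with one negative crossing. The figure-eight knot shows that two negative crossings are in general too many, so an extension has to take their position into account.

In this paper we prove that
\begin{itemize}
\item a link is strongly quasipositive if all the negative crossings of one of its diagrams lie on a single overarc, and its maximal Euler characteristic can be read off from that diagram (Theorem~\ref{thm:main});
\item if $k$ negative crossings lie off the overarc, then the link bounds a Bennequin surface with at most $2k$ negative bands, and $2k$ is best possible (Theorem~\ref{thm:defect});
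\item if the links $\K_-$ and $\K_0$ of a skein triple are strongly quasipositive, then so is $\K_+$ (Theorem~\ref{thm:skein}).
\end{itemize}

\subsection{Notation and conventions}

Links are oriented and diagrams lie in the oriented sphere $S^2$, so every strand has a left and a right side. A crossing is \emph{positive} exactly when the overstrand passes from the left of the understrand to its right. We write $\K$ for a link type and $K$ for a braid word.

The \emph{band generators} of the braid group $B_n$ are
\[ \sigma_{i,j}=(\sigma_{j-1}\cdots\sigma_{i+1})\,\sigma_i\,(\sigma_{j-1}\cdots\sigma_{i+1})^{-1}\qquad(1\le i<j\le n). \]
Put the punctures at $1,\dots,n\in\mathbb C$. Then $\sigma_{i,j}$ is the positive half twist about an arc from $i$ to $j$ whose interior lies in one component of $\mathbb C\setminus\mathbb R$, the same component for all $i,j$; see \cite{BKL}. A link is \emph{strongly quasipositive} if it is the closure of a product of band generators.

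Let $\chi(\K)$ and $\chi_4(\K)$ be the largest Euler characteristics of smooth oriented surfaces bounded by $\K$ in $S^3$ and in $B^4$. Surfaces may be disconnected but have no closed components. The maximal self-linking number $SL(\K)$ satisfies
\begin{equation}\label{eq:bennequin}
SL(\K)\le-\chi_4(\K)\le-\chi(\K)
\end{equation}
by Bennequin \cite{B} and Rudolph \cite{R2}. As in \cite{HIK}, the \emph{defect} of $\K$ is
\[ \delta_3(\K)=\tfrac12\bigl(-\chi(\K)-SL(\K)\bigr). \]

Suppose that $\K$ is the closure of an $n$-braid word $K$ consisting of $e_+$ band generators and $e_-$ inverses of band generators. The \emph{Bennequin surface} $\Sigma_K$ has $n$ disks and one band for each letter. Thus $\chi(\Sigma_K)=n-e_+-e_-$, while the self-linking number of $K$ is $-n+e_+-e_-$. Together with \eqref{eq:bennequin} this gives
\begin{equation}\label{eq:count}
\delta_3(\K)\le e_-,\qquad\text{and}\qquad \chi(\K)=\chi_4(\K)=-SL(\K)=n-e_+\ \text{ if } e_-=0.
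\end{equation}

\subsection{Overarcs and forward loops}\label{sec:overarcs}

An \emph{overarc} of a diagram is a subarc, with endpoints away from the crossings, that contains no undercrossing. It need not contain any crossing. An \emph{underarc} is defined in the same way. We will use the following standard fact repeatedly.
\begin{itemize}
\item[$(*)$] The link type does not change if an overarc is erased and its endpoints are joined by another embedded arc that passes over everything it meets. The same holds with ``under'' in place of ``over''.
\end{itemize}

\begin{definition}[Weakly successively almost positive link \cite{IS}]
A diagram is \emph{weakly successively almost positive} if all its negative crossings lie on one overarc. The overarc may contain positive crossings as well. A link is weakly successively almost positive if it has such a diagram.
\end{definition}

Let $\omega$ be an overarc of any diagram $D$. Erase $\omega$. What remains is a diagram with one open strand, a multi-knotoid in the sense of Turaev \cite{T}. Smoothing its crossings as in Seifert's algorithm gives disjoint oriented circles and one oriented arc $a$, the \emph{Seifert arc}. Each smoothed crossing leaves two parallel strands. We record it by a short \emph{band arc}, directed from the left strand to the right strand and carrying the sign of the crossing.

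\begin{definition}[Forward loop]\label{def:loop}
A band arc with both endpoints on $a$ is a \emph{loop}. Its \emph{span} is the subarc of $a$ between these endpoints. A loop is \emph{forward} if its initial point comes before its terminal point along $a$.
\end{definition}

We attach four numbers to the pair $(D,\omega)$.
\begin{itemize}
\item[--] $c$ is the number of crossings not on $\omega$.
\item[--] $k$ is the number of negative crossings not on $\omega$.
\item[--] $s$ is the number of circles obtained above.
\item[--] $m$ is the largest number of forward loops with pairwise disjoint spans.
\end{itemize}

\subsection{Earlier work and summary of the methods}

Positive links are strongly quasipositive by Nakamura \cite{N} and Rudolph \cite{R4}, and \cite{HIK,FLL} allow one negative crossing. Ito \cite{I} studied \emph{successively almost positive} diagrams, whose negative crossings are consecutive along one overarc. He proved strong quasipositivity for the \emph{good} ones, in which two Seifert circles joined by a negative crossing are joined by no other crossing \cite[Theorem 1.10]{I}, and he left the general case open. Ito and Stoimenow \cite{IS} showed that both the almost positive links and the good links form proper subclasses of the successively almost positive links. They introduced the weakly successively almost positive links, left their strong quasipositivity open, and proved several results under the additional hypothesis $\delta_3=0$. By Theorem~\ref{thm:main} that hypothesis always holds. (The sequel announced in \cite{IS} was not available to us.)

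The diagrams whose canonical Seifert surface is quasipositive are characterized in \cite[Theorem B]{FLL}, and Stoimenow \cite{S2} gives a further diagrammatic test for strong quasipositivity. For our diagrams the canonical surface need not have maximal Euler characteristic.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:defect} need no outside result other than \eqref{eq:bennequin}, but they build on several known ideas. Section~\ref{sec:layered} extends the quasi-canonical surfaces of \cite[Section 6]{HIK} by letting bands pass under some circles and over the others, and it uses Yamada's bunching operation \cite{Y}. Two overlapping disks at different heights already occur in the treatment of one negative crossing in \cite[Section 2]{FLL}. In Section~\ref{sec:proof} we reroute strands in the manner of Murasugi and Przytycki \cite{MP}, whose move Ito used for good diagrams.

Theorem~\ref{thm:skein} relies on a recent preprint of Iida and Suzuki \cite{IiS}, who prove that $\delta_3(\K)=0$ implies strong quasipositivity. That preprint is used only in Section~\ref{sec:skein}.

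\section{Weakly successively almost positive links}

The following is our main theorem.

\begin{theorem}\label{thm:main}
Every weakly successively almost positive link is strongly quasipositive. Moreover, if all the negative crossings of a diagram $D$ of $\K$ lie on the overarc $\omega$, then the numbers $c,s,m$ of $(D,\omega)$ satisfy
\[ \chi(\K)=\chi_4(\K)=-SL(\K)=s+1-c+2m. \]
\end{theorem}

For a knot, the genus and the slice genus are therefore both $\frac12(c-s)-m$. For arbitrary diagrams we have a quantitative version.

\begin{theorem}\label{thm:defect}
Let $\omega$ be an overarc of a diagram of $\K$, and suppose that exactly $k$ negative crossings do not lie on $\omega$. Then $\K$ bounds a Bennequin surface with at most $k+\min\{k,m\}$ negative bands. In particular,
\[ \delta_3(\K)\le 2k. \]
\end{theorem}

Both theorems are proved in Section~\ref{sec:proof}. Turning a diagram over preserves the link and the signs of the crossings, so the theorems apply to underarcs as well.

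\begin{example}[One negative crossing]
Let $D$ have exactly one negative crossing, let $\omega$ be a short overarc through it, and let $F_D$ be the canonical Seifert surface. The two Seifert circles of $D$ at the negative crossing together form the Seifert arc, so $s+1-c=\chi(F_D)$. The loops are the other crossings that join these two circles. They are all forward, and their spans have a common point. Hence $\chi(\K)=\chi(F_D)+2$ if there is such a crossing, and $\chi(\K)=\chi(F_D)$ otherwise. This special case of Theorem~\ref{thm:main} consists of \cite[Theorem A]{FLL} and a formula of Stoimenow \cite{S1}.
\end{example}

\begin{example}[Braids]
Let $P\in B_n$ be a positive word of length $c$ in the standard generators, let $1\le i\le j<n$, and let $\K$ be the closure of
\[ \sigma_j^{-1}\sigma_{j-1}^{-1}\cdots\sigma_i^{-1}P. \]
Draw the braid upwards and number the strands from the left. The negative crossings lie on one overarc, so $\K$ is strongly quasipositive. The case $i=j$ is \cite[Theorem 3.1]{HIK}.

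The Seifert arc runs through the positions $i,\dots,j+1$ in turn. Parametrize its point in position $t$ at height $\tau\in(0,1)$ of $P$ by $t+\tau$. The loops are the letters $\sigma_t$ of $P$ with $i\le t\le j$. Such a letter at height $\tau$ is forward and has span $[t+\tau,t+1+\tau]$. Therefore
\[ \chi(\K)=n-(j-i+1)-c+2m, \]
where $m$ is the largest number of these letters that can be chosen with distinct indices so that the chosen $\sigma_t$ precedes the chosen $\sigma_{t+1}$ whenever both indices are used.
\end{example}

\begin{example}[The bound $2k$ is sharp]
Draw $k$ concentric circles. Add a thin oval that runs from the center outwards over all of them and returns under all of them. Orient the circles so that all $2k$ crossings are negative. Exactly $k$ of them lie off the outward overarc.

The $k+1$ components are unknotted and the linking numbers add up to $-k$, so $SL(\K)\le-(k+1)-2k$. Any two nonempty complementary sublinks have nonzero linking number, so every Seifert surface is connected and $\chi(\K)\le 1-k$. Hence $\delta_3(\K)\ge 2k$, and equality holds in Theorem~\ref{thm:defect}. In particular, Theorem~\ref{thm:main} fails if a single negative crossing is allowed off the overarc.
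\end{example}

\section{Layered diagrams and Bennequin surfaces}\label{sec:layered}

\begin{definition}[Layered diagram]\label{def:layered}
A \emph{layered diagram} consists of the following data in $S^2$.
\begin{enumerate}
\item[(i)] Finitely many pairwise disjoint oriented circles, each marked \emph{upper} or \emph{lower}.
\item[(ii)] Finitely many pairwise disjoint, embedded, oriented, signed arcs with endpoints on the circles, called \emph{band arcs}. Their interiors may meet the circles.
\end{enumerate}
We require:
\begin{enumerate}
\item[(iii)] At every common point of a band arc and a circle, endpoints included, the band arc is transverse to the circle and points from its left to its right.
\end{enumerate}
\end{definition}

A layered diagram represents a link as follows. For each band arc $b$, push a thin finger along $b$ out of the circle on which $b$ starts. The finger passes \emph{under} the upper circles and \emph{over} the lower circles, and it stops next to the circle on which $b$ ends. By (iii), its tip and that circle are parallel and equally oriented. Replace these two strands by a crossing with the sign of $b$.

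Each circle bounds two closed disks in $S^2$, its \emph{left disk} and its \emph{right disk}. By (iii), a band arc meets a circle at most once. If it does, then it lies in the left disk before the meeting point and in the right disk afterwards.

\begin{proposition}\label{prop:layered}
The link of a layered diagram with $n\ge1$ circles is the closure of an $n$-braid word in the band generators and their inverses that has one letter for each band arc, of the same sign.
\end{proposition}

When every circle is lower, this is contained in \cite[Section 6]{HIK}. To prove the general case we need a lemma. A \emph{region} is the closure of a component of the complement of the circles. A boundary circle of a region $R$ is \emph{left-facing} or \emph{right-facing} according to the side of it on which $R$ lies.

\begin{lemma}\label{lem:bunch}
Let $X$ be a boundary circle of a region $R$, and suppose that some other boundary circle faces $R$ with the same side as $X$. Then there is such a circle $C\neq X$ that is joined to $X$ by an arc $\eta\subset R$ disjoint from the band arcs.

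Let $X'\subset R$ be a close parallel copy of $X$, and let $C^*$ be the band sum of $C$ and $X'$ along $\eta$, with the same mark as $C$. Replacing $C$ by $C^*$ gives a layered diagram of the same link.
\end{lemma}

\begin{proof}
Say that $X$ is right-facing; the other case is symmetric. The band arcs cross $R$ in segments, each running from a right-facing circle to a left-facing one. Cut $R$ into pieces along these segments. Suppose that no piece touches both $X$ and another right-facing circle. If a piece touches $X$, then every segment on its boundary starts on $X$, so the neighboring pieces touch $X$ too. Since $R$ is connected, all pieces touch $X$. Then no piece touches another right-facing circle, a contradiction. This gives $C$ and $\eta$.

The arc $\eta$ meets $C$ and $X'$ on the same side, so the band sum respects orientations. The circle $C^*$ misses the other circles, and it satisfies (iii) because $C$ and $X'$ do. In the link diagram a short arc of $C$ has been replaced by a long arc that meets only fingers. It passes over all of them if $C$ is upper, and under all of them if $C$ is lower. By $(*)$ the link is unchanged.
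\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:layered}]
We first make the circles concentric and equally oriented. Choose a region $E$ that is a disk. This part of the argument is symmetric in left and right, so assume that $E$ is the left disk of its boundary. Call a circle \emph{correct} if its left disk contains $E$. None of the moves below will touch $E$.

Suppose that some circle is incorrect. Take one that is separated from the interior of $E$ by as few circles as possible, and let $R$ be the region on its right. Let $X$ be the boundary circle of $R$ that separates the interior of $R$ from that of $E$. By minimality $X$ is correct, hence right-facing. Every other right-facing boundary circle of $R$ is incorrect, and there is at least one. Apply Lemma~\ref{lem:bunch} to $X$. The left disk of $C^*$ contains that of $X$, so an incorrect circle has been replaced by a correct one. Repeating this, we make all the circles correct.

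Now any two right disks are nested or disjoint. If a region has two left-facing boundary circles, apply Lemma~\ref{lem:bunch} to one of them. The right disk of $C^*$ is the union of the right disks of $C$ and $X'$ and a strip along $\eta$. So $C^*$ is correct, and the number of nested pairs increases. After finitely many moves no region has two left-facing boundary circles, which means that the right disks form a chain.

After an isotopy, the circles are the counterclockwise circles of radii $1,\dots,n$ about the origin. In each annulus between consecutive circles the band arcs form disjoint spanning arcs. Straightening these one annulus at a time, from the inside out, we make all the band arcs radial. A small perturbation puts them at distinct angles. The link is now a closed $n$-braid. A band arc from the $i$-th circle to the $j$-th circle contributes $w\sigma_{j-1}^{\pm1}w^{-1}$, where $w$ carries the $i$-th strand under the upper strands and over the lower strands between the two.

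It remains to recognize these factors as band generators. Place the upper circles at height $1$ and the lower circles at height $-1$. A half-plane of constant angle, with radius and height as coordinates, meets the circles in points $P_j=(j,\pm1)$. All of them lie on the boundary of the rectangle $Q=[\frac12,n+\frac12]\times[-1,1]$. The factor above is the half twist about an arc from $P_i$ to $P_j$ that is monotone in the radius and passes below the upper points and above the lower points. We may take the interior of this arc in the interior of $Q$.

Choose an orientation-preserving homeomorphism from the open half-plane to $\mathbb C$ that sends $\{P_1,\dots,P_n\}$ to $\{1,\dots,n\}$ and sends the interior of $Q$ into the component of $\mathbb C\setminus\mathbb R$ used for the band generators. Applying it at every angle changes the braid by a conjugation. It turns each factor into some $\sigma_{i',j'}^{\pm1}$ and keeps its sign.
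\end{proof}

Arranging upper and lower points around a disk in this way is a familiar device in the theory of noncrossing partitions; compare \cite{Re}.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:defect}}\label{sec:proof}

We will turn the Seifert arc into circles. Forward loops will produce lower circles, and the rest of the arc will produce upper circles. The intermediate stages have the following form.

\begin{definition}[Open layered diagram]
An \emph{open layered diagram} $\E$ is defined like a layered diagram, except that it also contains an embedded oriented arc $a$ disjoint from the circles. Band arcs may start or end at interior points of $a$, subject to condition (iii) of Definition~\ref{def:layered}, but their interiors are disjoint from $a$.

The link of $\E$ is obtained by inserting fingers and crossings as before and then adding a \emph{closing arc}. This is an embedded arc from the terminal point of $a$ to its initial point that passes over everything. By $(*)$ its choice does not matter.
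\end{definition}

Loops, spans and the number $m(\E)$ are defined as in Section~\ref{sec:overarcs}. Let $p$ be the initial point of $a$. For $z\in a$, let $a_z$ be the subarc from $p$ to $z$.

Suppose that a band arc starts on $a$ and meets a circle $C$. Then $a$ lies on the left of $C$, and the band arc ends in the right disk of $C$. In particular, \emph{a loop meets no circle}.

\subsection{Enclosing an initial part of the Seifert arc}

\begin{lemma}\label{lem:enclose}
Let $z$ be an interior point of $a$ that is not an endpoint of a band arc.
\begin{enumerate}
\item[(a)] Suppose that no forward loop starts on $a_z$. Then there is an oriented simple closed curve $\lambda$ that misses the circles and meets $a$ only at $z$, such that $a$ crosses $\lambda$ from right to left and band arcs cross $\lambda$ only from left to right. The curve $\lambda$ misses every loop whose terminal point comes after $z$.
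\item[(b)] Suppose that no loop starts on $a_z$. Then there is an embedded arc $\gamma$ from $z$ to $p$ that leaves $a$ on its right side, misses the circles and has interior disjoint from $a$, such that band arcs cross $\gamma$ only from left to right.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $z_0\in a$ just before $z$. Let $G$ be the union of $a_{z_0}$, the band arcs that start on $a_{z_0}$, and the right disks of all the circles that these band arcs meet. The set $G$ is connected and has the following properties.
\begin{itemize}
\item $G\cap a=a_{z_0}$. Indeed, the right disks in question miss $a$. A loop that starts on $a_{z_0}$ is not forward, so it ends on $a_{z_0}$.
\item A circle that meets $G$ lies in $G$. Indeed, it either meets one of the chosen band arcs or lies in one of the chosen disks.
\item If a point of a band arc $b$ lies in $G$, then so does all of $b$ after that point. Indeed, $b$ cannot leave a right disk, it misses the other band arcs, and it can meet $a_{z_0}$ only at its endpoints.
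\end{itemize}
Let $N$ be a thin regular neighborhood of $G$ with $N\cap a=a_z$. Its boundary misses the circles and meets $a$ only at $z$, where $a$ leaves $N$. A band arc can meet $\partial N$ only by entering $N$, and then it ends in $G$. Let $\lambda$ be the component of $\partial N$ through $z$, oriented so that $N$ lies on its right. It has all the stated properties.

(b) Now no band arc contained in $G$ ends on $a$, so no other part of $G$ touches the left side of $a_{z_0}$. Hence $\lambda$ contains a subarc that starts just behind $p$, runs parallel to $a_z$ on its left, and ends at $z$. The rest of $\lambda$, prolonged slightly to reach $p$, is the required arc $\gamma$.
\end{proof}

\subsection{Removing the forward loops}

\begin{lemma}\label{lem:forward}
Suppose that $m(\E)>0$, and let $x$ be the forward loop whose initial point comes first on $a$. Then the link of $\E$ has an open layered diagram $\E'$ with the following properties.
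\begin{enumerate}
\item[(i)] $\E'$ has one more circle than $\E$.
\item[(ii)] If $x$ is positive, it is deleted. If $x$ is negative, it is replaced by two negative band arcs. The other band arcs are kept with their signs.
\item[(iii)] The forward loops of $\E'$ are those of $\E$ that start after the span of $x$, and $m(\E')=m(\E)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $x$ is positive. Take $z$ just before the initial point of $x$, and let $\lambda$ be given by Lemma~\ref{lem:enclose}(a). The loop $x$ meets neither $\lambda$ nor any circle.

Restore the crossing that $x$ records. This turns $a$ into an embedded arc $a'$ and a simple closed curve $\ell$, which meet only at that crossing. The arc $a'$ consists of the parts of $a$ before and after the span of $x$, joined along $x$. The curve $\ell$ is the span, closed up along $x$. Since $x$ is forward, $a'$ enters the crossing as the left strand, so it crosses $\ell$ from left to right. Since the crossing is positive, $\ell$ is the understrand.

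Let $\eta$ be the subarc of $a'$ from $z$ to the crossing. It meets none of the remaining band arcs. It leaves $\lambda$ on the left side and reaches $\ell$ on the left side. Hence the band sum $\ell^*$ of $\ell$ and $\lambda$ along $\eta$ respects orientations. The arc $a'$ runs along the core of the summing band, so it is disjoint from $\ell^*$. The old circles are disjoint from $\ell^*$ as well. The band arcs meet $\ell^*$ only at their former endpoints on the span of $x$ and at their intersections with $\lambda$, and they always point from left to right there.

Mark $\ell^*$ lower. Together with $a'$, the old circles and the remaining band arcs, it forms an open layered diagram $\E'$. In the link diagram we have replaced a short underarc of $\ell$ by an arc that passes under everything it meets. By $(*)$ the link is unchanged.

If $x$ is negative, we first use a second Reidemeister move to replace it by three close parallel loops with signs $+,-,-$, in this order along $a$. We then apply the construction above to the first of them. The other two start on its span, so they start on $\ell^*$ in $\E'$ and are not loops. This proves (i) and (ii).

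The forward loops of $\E'$ are those of $\E$ with no endpoint on the span of $x$. By the choice of $x$, these are the ones that start after the span. Adding $x$ to a family of them shows that $m(\E)\ge m(\E')+1$.

For the reverse inequality, note that the span of a forward loop $y$ cannot lie in the interior of the span of $x$. Indeed, restoring the crossing at $y$ gives a simple closed curve that separates the part of $a$ before the span of $y$ from the part after it. The loop $x$ would join these two parts without meeting that curve. Now consider a family of forward loops with disjoint spans. None of them starts before $x$. If two of them started on the span of $x$, the span of the earlier one would lie in its interior. So all but at most one are loops of $\E'$, and $m(\E)\le m(\E')+1$.
\end{proof}

\subsection{Closing the Seifert arc}

\begin{lemma}\label{lem:close}
Suppose that $\E$ has no forward loop. Then, for some $r\ge0$, the link of $\E$ has a layered diagram with $r+1$ more circles than $\E$, whose band arcs are those of $\E$ together with $r$ new positive ones.
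\end{lemma}

\begin{proof}
We use induction on the number of loops.

If there is no loop, take $z$ after all the endpoints of band arcs on $a$, and take $\gamma$ from Lemma~\ref{lem:enclose}(b). By $(*)$ we may replace the part of $a$ after $z$ and the closing arc by $\gamma$, passing over everything. Mark the circle $a_z\cup\gamma$ upper. Interiors of band arcs meet this circle only along $\gamma$, where the fingers pass under it. We obtain a layered diagram of the same link, with $r=0$.

Otherwise, consider the first point of $a$ that is an endpoint of a loop. It is a terminal point, because no loop is forward. Take $z$ just after it. No loop starts on $a_z$, so Lemma~\ref{lem:enclose}(b) gives an arc $\gamma$. Prolong $\gamma$ backwards a little, so that it starts at a point $p'$ on the left of $a$ and crosses $a$ at $z$. The complement of an embedded arc in $S^2$ is connected, so we may choose a closing arc that ends with this prolonged arc.

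At $z$ the closing arc passes over $a$ from left to right, so this crossing is positive. Smooth it and record it by a new positive band arc. The smoothing produces the circle $Z=a_z\cup\gamma$ and a disjoint arc $a'$, which starts at $p'$ and continues along the part of $a$ after $z$. Mark $Z$ upper. As before, this agrees with the way the fingers cross $\gamma$. The unused part of the closing arc is a closing arc for $a'$.

We have obtained an open layered diagram of the same link, with one more circle and one more positive band arc. The new band arc has an endpoint on $Z$, and so does at least one former loop. Hence there are fewer loops, none of them is forward, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:defect}]
The Seifert arc, the $s$ circles and the $c$ band arcs of $(D,\omega)$ form an open layered diagram of $\K$ with closing arc $\omega$. The circles may be marked arbitrarily, since no band arc meets them in its interior. Apply Lemma~\ref{lem:forward} until no forward loop is left, which takes exactly $m$ steps. Then apply Lemma~\ref{lem:close} and Proposition~\ref{prop:layered}. The result is a word $K$ in the band generators and their inverses whose closure is $\K$.

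There are $k$ negative band arcs at the start. Their number changes only when Lemma~\ref{lem:forward} is applied to a negative loop, and then it grows by one. By part (iii) of that lemma, the $m$ loops that we use come from distinct crossings of $D$. Hence $K$ has at most $k+\min\{k,m\}$ negative letters. With \eqref{eq:count}, this proves Theorem~\ref{thm:defect}.

If $k=0$, then $K$ is strongly quasipositive. It has $s+m+r+1$ strands and $c-m+r$ letters, so \eqref{eq:count} gives
\[ \chi(\K)=\chi_4(\K)=-SL(\K)=(s+m+r+1)-(c-m+r)=s+1-c+2m. \qedhere \]
\end{proof}

\section{Skein triples of strongly quasipositive links}\label{sec:skein}

Links $\K_+,\K_-,\K_0$ form a \emph{skein triple} if they have diagrams that differ at only one place, where they have a positive crossing, a negative crossing and the oriented smoothing, respectively. The number $\chi(\K)$ has the same parity as the number of components of $\K$, so $\chi(\K_-)\ne\chi(\K_0)$.

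\begin{theorem}\label{thm:skein}
Let $\K_+,\K_-,\K_0$ be a skein triple. If the one of $\K_-$ and $\K_0$ with the smaller value of $\chi$ is strongly quasipositive, then $\K_+$ is strongly quasipositive.
\end{theorem}

A \emph{positive skein resolution tree} for $\K$ is a finite binary tree of links with root $\K$, in which every leaf is an unlink and every other vertex is the link $\K_+$ of a skein triple with children $\K_-$ and $\K_0$ \cite[Section 2.1]{I}. Induction from the leaves gives the following.

\begin{corollary}\label{cor:tree}
Every link with a positive skein resolution tree is strongly quasipositive. The same holds if the leaves are allowed to be arbitrary strongly quasipositive links.
\end{corollary}

Weakly successively almost positive links have such trees \cite{Cr,IS}. Thus Corollary~\ref{cor:tree} extends the first assertion of Theorem~\ref{thm:main}, although its proof does not provide a braid word.

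A Seifert surface is \emph{quasipositive} if it is isotopic to the Bennequin surface of a strongly quasipositive word. The proof of Theorem~\ref{thm:skein} uses three known results.
\begin{enumerate}
\item[(A)] If $\K$ is strongly quasipositive, then every Seifert surface $F$ of $\K$ with $\chi(F)=\chi(\K)$ is quasipositive. Split links and disconnected surfaces are allowed (Iida and Suzuki \cite[Theorem B]{IiS}).
\item[(B)] If $\K'$ is obtained from $\K$ by an orientation-respecting surgery along a band $b$, and $\chi(\K')>\chi(\K)$, then $\K$ has a Seifert surface $F$ that contains $b$ and satisfies $\chi(F)=\chi(\K)$ (Scharlemann and Thompson \cite{ST}, Hirasawa and Shimokawa \cite[Theorem 1.6]{HS}; see \cite[Theorem 6.6]{DMM} for this form).
\item[(C)] Plumbings and boundary connected sums of quasipositive surfaces are quasipositive \cite{R3}. So is a $\pi_1$-injective subsurface of a quasipositive surface, in particular one obtained by cutting along a properly embedded arc \cite{R1}.
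\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:skein}]
Let $b$ be the half-twisted band that Seifert's algorithm places at the distinguished crossing of $\K_-$. Two opposite sides of $b$ lie on $\K_-$ and the other two lie on $\K_0$, and surgery along $b$ exchanges these links. Regard $b$ as a band attached to $\K_0$. Let $b_+$ be obtained from it by inserting one full twist, in the same sense as in the positive Hopf band. This changes the negative half twist into a positive one, so surgery on $\K_0$ along $b_+$ gives $\K_+$.

Suppose that $\chi(\K_-)<\chi(\K_0)$. By (A) and (B), $\K_-$ bounds a quasipositive surface $F$ containing $b$. Take the boundary connected sum of $F$ and a small positive Hopf band at a point of $b\cap\partial F$. This replaces a short stretch of $b$ by two strips side by side, one untwisted and one with a full twist. Cutting the untwisted strip gives a surface isotopic to $(F\setminus b)\cup b_+$. Its boundary is $\K_+$, and it is quasipositive by (C).

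Suppose that $\chi(\K_0)<\chi(\K_-)$. By (A) and (B), $\K_0$ bounds a quasipositive surface $F$ containing $b$. Here we follow an observation of Scharlemann and Thompson \cite{ST}. Push a copy of $b$ off $F$ to one side, keeping its two ends on $\K_0$, and insert the full twist into this copy. The resulting band is isotopic to $b_+$ as a band attached to $\K_0$, and its union with $b$ is a positive Hopf band. Attaching it to $F$ therefore gives a plumbing of $F$ and a positive Hopf band along $b$. This surface has boundary $\K_+$ and is quasipositive by (C).
\end{proof}

\end{document}
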